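\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tH}{\tilde H}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{\bf Equivalence and Nonequivalence of Ensembles\\ under a Necessary and Sufficient Hypothesis\\ and on Exact Energy Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis, Haven, and Turkington proved that microcanonical equilibrium macrostates are canonical precisely when the entropy has a supporting hyperplane. They assumed bounded, continuous interactions and a thickened energy shell. We extend their theorem to unbounded interactions, under a hypothesis that is necessary and sufficient for their microcanonical large deviation principle. For mean-field models with an arbitrary measurable $m$-body kernel, we prove that this hypothesis holds if and only if it is superexponentially unlikely that one particle carries a macroscopic amount of energy. For a nonnegative, nonincreasing pair potential $w$ this means that $w(r)=o(\log^2 r)$ as $r\to0$.

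We then treat Onsager's point vortex model, with no regularization of either the Green's function or the energy constraint. For every smooth bounded domain, every finite set of nonzero circulations, and every positive energy, we prove the large deviation principle on the exact energy surface, whether or not the ensembles are equivalent. This answers a question of Kiessling.
\end{abstract}

\noindent{\it Mathematics Subject Classification.} Primary 60F10, Secondary 82B05, 76B47.

\section{Introduction}

\subsection{Overview}

When interactions have long range, fixing the energy and fixing the temperature can lead to different equilibria. Building on \cite{EyiSpo,LPS}, Ellis, Haven, and Turkington \cite{EHT} determined when this happens. If the entropy $s$ has a supporting hyperplane at $u$, then every microcanonical equilibrium macrostate with energy $u$ is a canonical equilibrium macrostate. If it has none, then none of them is.

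Their theorem has two restrictions. First, the energy must be uniformly close to a bounded continuous function of the macrostate. This excludes singular interactions, and in particular the point vortex model of Onsager \cite{Ons}, with which the subject began. Second, the microcanonical ensemble is defined on a shell of fixed width, which is sent to $0$ only after the number of particles has been sent to $\infty$.

Later work extended the convex analysis in the theorem. Generalized canonical ensembles were introduced in \cite{CETT}. Touchette \cite{Tou} treated general macrostates, taking the relevant large deviation principles (LDPs) as assumptions. Berman \cite{Ber2} studied the variational problems for singular interactions and showed that the picture can fail for singular power laws. Our subject is the probabilistic question that remains: for which interactions do the ensembles obey the theory? There are three results.
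\begin{enumerate}
\item {\bf The hypothesis.} An exponential approximation condition (A) is equivalent to the microcanonical LDP of \cite{EHT}. It yields the equivalence and nonequivalence theorem for unbounded energies [Prop.\ \ref{prop:A}, Thm.\ \ref{thm:equiv}].
\item {\bf The criterion.} For mean-field models of any order, (A) is equivalent to a condition (S) on the energy of a single particle [Thm.\ \ref{thm:crit}].
\item {\bf The exact energy surface.} For point vortices the microcanonical LDP holds with shell width $0$, at every positive energy [Thm.\ \ref{thm:vortex}].
\end{enumerate}
Item 1 adapts known arguments. The main work lies in items 2 and 3.

\subsection{Large Deviation Principles for Singular Interactions}

Consider $n$ independent particles whose energy $H_n$ is the average of a kernel $W$ over all $m$-element subsets. The theory requires a joint LDP for the empirical measure and $H_n$, in which the energy is a function of the macrostate. This is known when $|W|$ has all exponential moments \cite{EicSch,LiuWu}, and for kernels dominated by suitable products of one-body functions \cite{BDM}. For $m=1$ the exponential moment condition cannot be weakened \cite{Sch}. For logarithmic kernels the canonical LDP was proved in \cite{BodGui,Ber1}.

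There is an obvious obstruction. If one particle can change $H_n$ by a fixed amount with probability $e^{-O(n)}$, then energy can be hidden from the empirical measure. Theorem \ref{thm:crit} says that this is the only obstruction: if one particle cannot hide energy, then no collection of particles can. The kernel may have either sign and need not be continuous. For monotone pair potentials, having all exponential moments means $w(r)=o(|\log r|)$, whereas the true threshold is $w(r)=o(\log^2r)$ [Cor.\ \ref{cor:pair}].

The proof deletes particles in random order and uses the classical reverse martingale property of $U$-statistics. It also uses a cut norm, as in the sampling theory of \cite{AFKK}. A necessary and sufficient condition in a similar spirit, for the strong law, is given in \cite{LatZin}.

\subsection{Equivalence and Nonequivalence for Point Vortices}

Caglioti, Lions, Marchioro, and Pulvirenti \cite{CLMP2} found domains in which the entropy of the vortex model is not concave; see also \cite{BCN}. They proved the microcanonical mean-field limit assuming equivalence of ensembles. Kiessling and Lebowitz \cite{KieLeb} removed that assumption. Both papers regularize the measure $\delta(H_n-u)$. In \cite[\S7.8]{Kie09} Kiessling asks for a treatment of the unregularized measure, noting the energy of the uniform state as the one exceptional case. In \cite{Kie00} he asks for an extension of \cite{KieLeb} to the neutral two-species system. Theorem \ref{thm:vortex} provides both in bounded domains, at all positive energies and in the form of an LDP.

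Our results have the following limits. In general the canonical ensemble is treated only at interior points of the set $D$ of admissible inverse temperatures; for identical vortices $D$ is open, so nothing is lost. On exact surfaces we constrain the energy alone. We do not treat the energy $u=0$, which has finite entropy only for neutral systems.

\subsection{Contents of This Paper}

Section 2 proves the general equivalence and nonequivalence theorem. Section 3 proves the criterion for mean-field models. Section 4 is devoted to point vortices.

\section{Equivalence and Nonequivalence of Ensembles}

In this section we state the hypothesis that replaces uniform approximation and derive its consequences. All rate functions have compact level sets.

\begin{hyp}\label{hyp}
We are given probability spaces $(\Omega_n,\mathcal F_n,P_n)$, constants $a_n\to\infty$, a Polish space $\X$, and random variables $Y_n:\Omega_n\to\X$ and $H_n:\Omega_n\to\R^\sigma$. The sequence $Y_n$ satisfies the LDP with scaling constants $a_n$ and rate function $I$. No bound on $H_n$ is assumed.
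\end{hyp}

For events $A_n$ we write $\ex(A_n)=\limsup_n a_n^{-1}\log P_n(A_n)$. The approximation condition is the following.
\begin{itemize}
\item[{\bf (A)}] For all $\ve>0$ and $M<\infty$ there is a bounded continuous $F:\X\to\R^\sigma$ such that $\ex\{|H_n-F(Y_n)|>\ve\}\le-M$.
\end{itemize}
Given a function $\tH:\{I<\infty\}\to\R^\sigma$, put
\[
K(x,u)=\begin{cases}I(x)&\text{if } I(x)<\infty \text{ and }\tH(x)=u,\\ \infty&\text{otherwise,}\end{cases}
\qquad s(u)=-\inf_{x\in\X}K(x,u).
\]
For $u\in\dom s=\{s>-\infty\}$ put $I^u(x)=K(x,u)+s(u)$ and $\E^u=\{I^u=0\}$. The microcanonical ensemble is $P_n^{u,r}=P_n\{\,\cdot\mid |H_n-u|\le r\}$. Condition (iii) below is the conclusion of Proposition 3.1(a) and Theorem 3.2 in \cite{EHT}.

\begin{prop}\label{prop:A}
Under Hypotheses \ref{hyp} the following are equivalent.

{\em (i)} Condition {\em (A)} holds.

{\em (ii)} For some $\tH$, the pair $(Y_n,H_n)$ satisfies the LDP with rate function $K$.

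{\em (iii)} For some $\tH$, $H_n$ satisfies the LDP with rate function $-s$, and for each $u\in\dom s$, $Y_n$ satisfies the LDP under $P_n^{u,r}$ with rate function $I^u$, as $n\to\infty$ and then $r\to0$.

In this case $\tH$ is continuous on the level sets of $I$, and any $F$ as in {\em (A)} satisfies $|F-\tH|\le\ve$ on $\{I<M\}$.
\end{prop}

\begin{proof}
Assume (i), and let $F_k$ correspond to $\ve=1/k$ and $M=k$. By the large deviation lower bound, $I\ge\min(k,l)$ on the open set $\{|F_k-F_l|>1/k+1/l\}$. Hence $F_k$ converges uniformly on each level set of $I$ to a function $\tH$. The theorem on exponentially good approximations \cite[Thm.\ 4.2.23]{DemZei}, applied to the maps $x\mapsto(x,F_k(x))$, gives (ii).

Assume (ii). The graph of $\tH$ over $\{I\le M\}$ is the compact set $\{K\le M\}$, so $\tH$ is continuous on $\{I\le M\}$. Extend this restriction to a bounded continuous $F$. The upper bound for the closed set $\{|u-F(x)|\ge\ve\}$ gives (i). For any $F$ as in (A), the lower bound for $\{|u-F(x)|>\ve\}$ gives the last assertion.

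It remains to compare (ii) and (iii), using
\[
P_n\{Y_n\in B,\ |H_n-u|\le r\}=P_n^{u,r}\{Y_n\in B\}\,P_n\{|H_n-u|\le r\}.
\]
Under (ii), the contraction principle gives the LDP for $H_n$. For closed $B$, the infimum of $K$ over $B\times\{|w-u|\le r\}$ tends to its infimum over $B\times\{u\}$, because the level sets are compact. For open $B$ the lower bound is immediate. This gives (iii). Under (iii), the upper and lower exponential rates of a product of balls shrinking to $(x,u)$ both tend to $-K(x,u)$. This gives the weak LDP \cite[Thm.\ 4.1.11]{DemZei}. Both marginals are exponentially tight, since they satisfy LDPs on Polish spaces, and (ii) follows.
\end{proof}

When $Z_n(\beta)=\int e^{-\langle\beta,H_n\rangle}dP_n$ is finite, the canonical ensemble is $dP_{n,\beta}=Z_n(\beta)^{-1}e^{-\langle\beta,H_n\rangle}dP_n$. Define
\begin{gather*}
D=\Big\{\beta:\limsup_n a_n^{-1}\log Z_n(a_n\beta)<\infty\Big\},\\
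\varphi(\beta)=\inf_u\{\langle\beta,u\rangle-s(u)\},\qquad s^{**}(u)=\inf_\beta\{\langle\beta,u\rangle-\varphi(\beta)\}.
\end{gather*}
Put $I_\beta=I+\langle\beta,\tH\rangle-\varphi(\beta)$ on $\{I<\infty\}$ and $I_\beta=\infty$ elsewhere, and let $\E_\beta=\{I_\beta=0\}$. We say that $\beta$ \emph{supports} $s$ at $u\in\dom s$ if
\begin{equation}\label{eq:supp}
s(w)\le s(u)+\langle\beta,w-u\rangle\quad\text{for all }w\in\R^\sigma.
\end{equation}
Under the hypotheses of \cite{EHT}, (A) holds with a single $F$, and $D=\R^\sigma$. The next theorem therefore contains the equivalence and nonequivalence results in Theorems 4.4, 4.6, and 4.8 of that paper, whose argument we follow in part (b).

\begin{thm}\label{thm:equiv}
Assume Hypotheses \ref{hyp} and {\em (A)}.

{\em (a)} For $\beta\in\Int D$, we have $-a_n^{-1}\log Z_n(a_n\beta)\to\varphi(\beta)$, and $Y_n$ satisfies the LDP under $P_{n,a_n\beta}$ with rate function $I_\beta$.

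{\em (b)} Let $\beta\in\Int D$ and $u\in\dom s$. If $\beta$ supports $s$ at $u$, then $\E^u\subset\E_\beta$, with equality if and only if \eqref{eq:supp} is strict for all $w\ne u$. Otherwise $\E^u\cap\E_\beta=\emptyset$. Moreover, $\E_\beta$ is the union of the sets $\E^w$ over all $w$ at which $\beta$ supports $s$.

{\em (c)} Let $u\in\dom s$ be interior to the convex hull of $\dom s$, and let $\delta>0$. There is $r>0$ such that
\[
\limsup_{n\to\infty}\frac1{a_n}\log\sup_{\beta:\,Z_n(\beta)<\infty}P_{n,\beta}\{|H_n-u|\le r\}\le s(u)-s^{**}(u)+\delta.
\]
\end{thm}

Thus, if $s(u)<s^{**}(u)$, the energy $u$ is exponentially unlikely in every canonical ensemble, even when the temperature may depend on $n$.

\begin{proof}
(a) Choose $\lambda>1$ with $\lambda\beta\in D$. This is the moment condition in Varadhan's theorem \cite[Thm.\ 4.3.1]{DemZei} for the function $f(x)-\langle\beta,u\rangle$, where $f$ is bounded and continuous. We obtain the limit of the free energy and the Laplace principle with $I_\beta$. The lower bound in Varadhan's theorem gives $\varphi(\lambda\beta)>-\infty$, and
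\[
I+\langle\beta,\tH\rangle\ge(1-1/\lambda)I+\varphi(\lambda\beta)/\lambda.
\]
Since $\tH$ is continuous on the level sets of $I$, it follows that $I_\beta$ is a rate function. The Laplace principle is then equivalent to the LDP \cite[Thm.\ 1.2.3]{DupEll}.

(b) If $I(x)<\infty$ and $\tH(x)=w$, then
\[
I_\beta(x)=[I(x)+s(w)]+[\langle\beta,w\rangle-s(w)-\varphi(\beta)].
\]
Both brackets are nonnegative. The first vanishes exactly when $x\in\E^w$, and the second exactly when $\beta$ supports $s$ at $w$. The sets $\E^w$, $w\in\dom s$, are nonempty and disjoint. All the assertions follow.

(c) Near $u$ the function $s^{**}$ equals the concave hull of $s$. Hence there are a finite set $\Phi\subset\dom s$ and $r>0$ such that the concave hull of $s|_\Phi$ exceeds $s^{**}(u)-\delta$ on $\{|v-u|\le2r\}$. Decreasing $r$, we may assume that $\ex\{|H_n-u|\le r\}\le s(u)+\delta$. For large $n$ we have $P_n\{|H_n-w|<r\}\ge e^{a_n(s(w)-\delta)}$ for all $w\in\Phi$. Therefore, for every $\beta$ and every $v$ with $|v-u|\le r$,
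\[
a_n^{-1}\log Z_n(a_n\beta)\ge\max_{w\in\Phi}\{s(w)-\langle\beta,w\rangle\}-r|\beta|-\delta\ge s^{**}(u)-\langle\beta,v\rangle-2\delta.
\]
For the second inequality we evaluated the hull at $v-r\beta/|\beta|$, or at $v$ if $\beta=0$. So $dP_{n,a_n\beta}/dP_n\le e^{-a_n(s^{**}(u)-2\delta)}$ on $\{|H_n-u|\le r\}$. This proves (c) with $3\delta$ in place of $\delta$.
\end{proof}

\section{Mean-Field Models: A Necessary and Sufficient Condition}

\subsection{The Criterion}

Let $\zeta_1,\zeta_2,\dots$ be independent with law $\theta$ on a Polish space $\mathcal S$. Let $\X$ be the space of probability measures on $\mathcal S$, with the bounded Lipschitz metric $d$. Take $a_n=n$ and $Y_n=n^{-1}\sum_{i\le n}\delta_{\zeta_i}$. By Sanov's theorem Hypotheses \ref{hyp} hold, with $I$ the relative entropy $R(\cdot|\theta)$.

Let $W:\mathcal S^m\to\R^\sigma$ be symmetric and Borel. For an $m$-element index set $e$, write $W_e$ for the value of $W$ at $(\zeta_i)_{i\in e}$. With $[n]=\{1,\dots,n\}$, define
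\[
H_n=U_n(W)=\binom nm^{-1}\sum_{e\subset[n]}W_e,\qquad T_n=\sum_{e\subset[n],\ n\in e}W_e.
\]
Interactions of lower order are included, since they can be written as $U$-statistics of order $m$. The sum $T_n$ collects the terms that involve one given particle.
\begin{itemize}
\item[{\bf (S)}] For every $\ve>0$, $\ \ex\{|T_n|>\ve n^m\}=-\infty$.
\end{itemize}

\begin{thm}\label{thm:crit}
{\em (a)} Conditions {\em (A)} and {\em (S)} are equivalent. Thus {\em (S)} is necessary and sufficient for the LDPs in Proposition \ref{prop:A}, and it implies all the conclusions of Theorem \ref{thm:equiv}.

{\em (b)} Assume {\em (S)} and let $I(\mu)<\infty$. Then $\tH(\mu)$ is the limit in probability of $H_n$ when the $\zeta_i$ have law $\mu$. If $m\le2$, or if each component of $W$ is bounded above or below, then $W\in L^1(\mu^{\otimes m})$ and $\tH(\mu)=\int W\,d\mu^{\otimes m}$.
\end{thm}

Both conditions can be checked one component at a time, so we take $\sigma=1$. In the next two subsections $C$ denotes constants that depend only on $m$.

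\subsection{Four Lemmas}

For an index set $A$ of size $n\ge m$, let $f_A(z)=\sum_{e\subset A}W_e\prod_{i\in e}z_i$, and put
\[
\sH(A)=\binom nm^{-1}f_A(\mathbf 1),\qquad\Gamma(A)=n^{-m}\max_z|f_A(z)|,\qquad\gamma(A)=n^{-m}\max_{i\in A}\max_z|\partial_if_A(z)|.
\]
The maxima are over $z\in[-1,1]^A$ and are attained at vertices. We shall use three elementary facts.
\begin{itemize}
\item $|\sH(A)|\le m^m\Gamma(A)$, and $\Gamma(A)\le n\gamma(A)$ by Euler's identity.
\item Deleting one index from $A$ multiplies $\Gamma$ and $\gamma$ by at most $2^m$.
\item Replacing $W_e$ by $W_e\prod_{i\in e}b_i$, with $b_i=\pm1$, changes neither $\Gamma$ nor $\gamma$.
\end{itemize}

\begin{lemma}\label{lem:star}
If {\em (S)} holds, then $\ex\{\gamma([n])>\ve\}=-\infty$ for every $\ve>0$.
\end{lemma}

\begin{proof}
For $i\notin B$ let $T_i(B)$ be the sum of $W_e$ over all $e$ with $i\in e\subset B\cup\{i\}$. A vertex of the cube has the form $1_{B'}-1_{B''}$ with $B',B''$ disjoint. The polynomial $(a,b)\mapsto\partial_if_{[n]}(a1_{B'}+b1_{B''})$ has degree less than $m$, so its value at $(1,-1)$ is at most $C$ times its maximum modulus on $[0,1]^2$. By multilinearity,
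\[
n^m\gamma([n])\le C\max_{i\le n}\ \max_{B\subset[n]\setminus\{i\}}|T_i(B)|.
\]
Take disjoint blocks $B_1,\dots,B_m$, each of $n$ new indices. Every $e\ni i$ misses at least one block, so
\[
\sum_{J\subset[m]}(-1)^{|J|}\,T_i\Big(B\cup\bigcup_{j\in J}B_j\Big)=0.
\]
Hence $T_i(B)$ is a signed sum of $2^m-1$ variables, each distributed as some $T_k$ with $n<k\le(m+1)n$. The lemma follows from (S) and a union bound over at most $n2^n$ pairs $(i,B)$.
\end{proof}

Now freeze the $\zeta_i$. The \emph{deletion chain} from a set $A$ of size $N$ starts at $A_N=A$ and obtains $A_{n-1}$ from $A_n$ by deleting a uniformly chosen index. We write $\mathsf P$ and $\mathsf E$ for its law and expectation. Time runs from $N$ down to an integer $n_0\ge2m$. The next lemma is valid for arbitrary real numbers $W_e$.

\begin{lemma}\label{lem:var}
Let $\tau\in[n_0,N]$ be a stopping time of the chain such that $\gamma(A_n)\Gamma(A_n)\le\kappa$ for $\tau\le n\le N$. Then $\mathsf E(\sH(A_\tau)-\sH(A))^2\le C\kappa$.
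\end{lemma}

\begin{proof}
Let $B$ have size $n\ge2m$, and put $t_J=\sum_{J\subset e\subset B}W_e$. By inclusion and exclusion,
\[
O(B):=\sum_{e,e'\subset B,\ e\cap e'\ne\emptyset}W_eW_{e'}=\sum_{J\ne\emptyset}(-1)^{|J|-1}t_J^2.
\]
The $t_J$ are the coefficients of the multilinear polynomial $g(y)=f_B(\mathbf1+y)$. By Parseval's identity on $\{\pm1\}^B$,
\[
|O(B)|\le\sum_J|J|\,t_J^2\le\max_{y\in\{\pm1\}^B}\sum_i(\partial_ig(y))^2.
\]
By homogeneity $|\partial_ig(y)|\le2^{m-1}n^m\gamma(B)$. For a suitable sign vector $b$, the sum $\sum_i|\partial_ig(y)|$ is the derivative at $0$ of $t\mapsto g(y+tb)$. This polynomial has degree at most $m$ and is bounded by $3^mn^m\Gamma(B)$ on $[-1,1]$. Hence $|O(B)|\le Cn^{2m}\gamma(B)\Gamma(B)$.

Let $\sH'(B)$ be the average of $W_eW_{e'}$ over ordered pairs of disjoint $m$-element subsets of $B$. We have shown that
\[
\sH(B)^2=c_n\sH'(B)+R(B),\qquad c_n=\binom{n-m}m\Big/\binom nm,\qquad|R(B)|\le C\gamma(B)\Gamma(B).
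\]
The numbers $c_n$ increase with $n$ and lie in $[1/C,1]$. Both $\sH(A_n)$ and $\sH'(A_n)$ are martingales for the chain. By optional stopping,
\[
\frac{\mathsf E\,\sH(A_\tau)^2}{c_N}\le\mathsf E\,\frac{\sH(A_\tau)^2}{c_\tau}\le\sH'(A)+C\kappa\le\frac{\sH(A)^2}{c_N}+C\kappa.
\]
Since $\mathsf E\,\sH(A_\tau)=\sH(A)$, the proof is complete.
\end{proof}

The next lemma handles all scales between $n_0$ and $N$ at once.

\begin{lemma}\label{lem:cover}
For $n\ge n_0$ let $\mathcal B_n\subset\mathcal S^n$ be symmetric Borel sets with $\theta^{\otimes n}(\mathcal B_n)\le e^{-Ln}$, where $L>0$. Call $A$ \emph{bad} if $|A|\ge n_0$ and $(\zeta_i)_{i\in A}\in\mathcal B_{|A|}$. Let $p_N=p_N(\zeta)$ be the probability that the deletion chain from $[N]$ visits a bad set. Then $\ex\{p_N\ge2\delta\}\le\log4-\delta L/3$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Arrange the indices on a circle in uniformly random order, independently of $\zeta$. Mark a position if a bad arc starts there. The arcs starting at a fixed position form a deletion chain, so given $\zeta$ the expected fraction of marked positions is $p_N$. If $p_N\ge2\delta$, then with conditional probability at least $\delta$ there are at least $\delta N$ marked positions.

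In that case choose a longest bad arc, discard the bad arcs that meet it, and repeat. The chosen arcs are disjoint, and their concentric triples cover all bad arcs. Their total length is therefore at least $\delta N/3$.

A family of disjoint arcs is determined by its first points and its last points, so there are at most $4^N$ families. By independence, a fixed family of total length at least $\delta N/3$ consists of bad arcs with probability at most $e^{-\delta LN/3}$. Hence $\delta\,P\{p_N\ge2\delta\}\le4^Ne^{-\delta LN/3}$.
\end{proof}

\begin{lemma}\label{lem:tight}
If {\em (S)} holds, then for every $M$ there is $L_1$ such that $\ex\{\Gamma([n])>L_1\}\le-M$.
\end{lemma}

\begin{proof}
Let $\mathcal B_n=\{\gamma([n])>1\}$. By Lemma \ref{lem:star}, the assumption of Lemma \ref{lem:cover} holds with any prescribed $L$ once $n_0$ is large. For $|A|\ge n_0$, let $q(A)$ be the probability that the chain from $A$ visits no bad set. We claim that there is a constant $L_0$, depending only on $m$ and $n_0$, with
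\begin{equation}\label{eq:claim}
q(A)\,\Gamma(A)\le L_0.
\end{equation}
Granting this, $\Gamma([N])>2L_0$ implies $p_N\ge1/2$, and Lemma \ref{lem:cover} finishes the proof.

Take $L_0\ge2m^mn_0$, and argue by induction on $N=|A|$. We may assume that $A$ is not bad and that $U=\Gamma(A)>L_0$. A set of size $n_0$ that is not bad has $\Gamma\le n_0$, so $N>n_0$. After a change of signs, which affects neither $\Gamma$ nor $\gamma$, we have $|\sH(A)|\ge U$.

Stop the chain at the first time $\tau$ when $A_\tau$ is bad, or $\Gamma(A_\tau)\ge2U$, or $\tau=n_0$. Then $\tau<N$, and $\gamma\le2^m$ and $\Gamma\le2^{m+1}U$ up to and including time $\tau$. By Lemma \ref{lem:var} and Chebyshev's inequality,
\[
\mathsf P\{|\sH(A_\tau)|<U/2\}\le C/U.
\]
Suppose that $|\sH(A_\tau)|\ge U/2$ and that $A_\tau$ is not bad. Then $\tau=n_0$ is impossible, since it would give $|\sH(A_\tau)|\le m^mn_0<U/2$. Hence $\Gamma(A_\tau)\ge2U$, and $q(A_\tau)\le L_0/(2U)$ by induction. The Markov property gives $q(A)\le C/U+L_0/(2U)$. This proves \eqref{eq:claim}, provided we also take $L_0\ge2C$.
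\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}

\emph{{\em (A)} implies {\em (S)}.} Let $F$ correspond to $\ve$ and $M$. Choose a compact set $\mathcal K\subset\X$ with $\ex\{Y_n\notin\mathcal K\}\le-M$. Since $d(Y_n,Y_{n-1})\le2/n$, for large $n$ we have $|F(Y_n)-F(Y_{n-1})|\le\ve$ whenever $Y_n\in\mathcal K$. So, outside events with $\ex\le-M$, we have $|H_n-H_{n-1}|\le3\ve$ and $|H_n|\le\sup|F|+\ve$. The identity
\[
T_n=\binom{n-1}m(H_n-H_{n-1})+\binom{n-1}{m-1}H_n
\]
gives $\ex\{|T_n|>4\ve n^m\}\le-M$. Since $M$ is arbitrary, (S) holds.

\medskip
\emph{{\em (S)} implies {\em (A)}.} Fix $\ve\in(0,1/2)$ and $M>0$. We choose constants in the following order.
\begin{itemize}
\item By Lemma \ref{lem:tight}, choose $L_1\ge1$ with $\ex\{|H_n|>L_1\}\le-M$.
\item Put $\delta=\ve/L_1$ and $L=3(M+\log4)/\delta$.
\item By Lemma \ref{lem:tight}, choose $L_2$ with $\ex\{\Gamma([n])>L_2\}\le-L-1$.
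\item Choose $\eta>0$ with $C4^m\eta L_2\le\delta\ve^2$, where $C$ is the constant in Lemma \ref{lem:var}.
\item Let $\mathcal B_n=\{\gamma([n])>\eta\}\cup\{\Gamma([n])>L_2\}$. By Lemma \ref{lem:star}, choose $n_0\ge2m$ so that $\theta^{\otimes n}(\mathcal B_n)\le e^{-Ln}$ for $n\ge n_0$.
\end{itemize}
Lemma \ref{lem:cover} gives $\ex\{p_N\ge2\delta\}\le-M$. Suppose that $p_N<2\delta$ and $|H_N|\le L_1$. Then $[N]$ is not bad. Stop the chain at the first bad set, or at time $n_0$. Lemma \ref{lem:var} applies with $\kappa=4^m\eta L_2$ and yields
\[
\mathsf P\{|\sH(A_{n_0})-H_N|>\ve\}\le p_N+\delta\le3\delta.
\]
Let $V:\mathcal S^{n_0}\to[-L_1,L_1]$ be the function $H_{n_0}$ truncated at $\pm L_1$. Since $A_{n_0}$ is a uniformly chosen subset of size $n_0$,
\[
|U_N(V)-H_N|\le\ve+2L_1\cdot3\delta=7\ve.
\]

The passage from a bounded kernel to a continuous one is standard \cite{EicSch,LiuWu}. Put $\lambda=n_0(M+1)/\ve$. By Lusin's theorem there is a bounded, continuous, symmetric $V'$ with $\log Ee^{\lambda|V-V'|}\le1$. Hoeffding's representation of a $U$-statistic as an average of means of independent terms \cite[\S5]{Hoe} gives
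\[
\log E\exp\big[\lambda\lfloor N/n_0\rfloor\,U_N(|V-V'|)\big]\le\lfloor N/n_0\rfloor.
\]
Hence $\ex\{U_N(|V-V'|)>\ve\}\le-M$. The function $F(\mu)=\int V'd\mu^{\otimes n_0}$ is bounded and continuous, and $U_N(V')-F(Y_N)=O(1/N)$ uniformly. Therefore $\ex\{|H_N-F(Y_N)|>9\ve\}\le-M$, which is (A).

\medskip
\emph{Part {\em (b)}.} Let $I(\mu)<M'<M$. With $\mu^{\otimes n}$-probability tending to $1$, we have $d\mu^{\otimes n}/d\theta^{\otimes n}\le e^{nM'}$. So events with $\ex\le-M$ have $\mu^{\otimes n}$-probability tending to $0$. Apply this to the event in (A). Since $F(Y_n)\to F(\mu)$ and $|F(\mu)-\tH(\mu)|\le\ve$, the first assertion follows.

In the remaining cases $|W|$ also satisfies (S). This is clear when $W$ is bounded on one side. When $m\le2$ it follows from Lemma \ref{lem:star}, because $\sum_{e\subset[n],\,n\in e}|W_e|\le n^m\gamma([n])$. So $U_n(|W|)$ has a finite limit in $\mu^{\otimes n}$-probability. The law of large numbers for $U$-statistics, applied first to truncations of $|W|$ and then to $W$, completes the proof. \qed

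\subsection{Pair Potentials}

\begin{cor}\label{cor:pair}
Let $m=2$.

{\em (a)} If $\sup_x\int\exp(\lambda|W(x,y)|^{1/2})\,\theta(dy)<\infty$ for all $\lambda>0$, then {\em (A)} holds.

{\em (b)} Let $\theta$ be normalized Lebesgue measure on a bounded open subset of a Euclidean space. Let $W(x,y)=w(|x-y|)$ for $x\neq y$, with $w$ nonnegative and nonincreasing, and let $W(x,x)=0$. Then {\em (A)} holds if and only if $w(r)=o(\log^2r)$ as $r\to0$.
\end{cor}

\begin{proof}
(a) Given $\lambda$, choose $L$ so that $\xi=|W|^{1/2}1_{\{|W|>L\}}$ satisfies $\int e^{\lambda\xi(x,y)}\theta(dy)\le2$ for all $x$. Since $|T_n|\le Ln+(\sum_{j<n}\xi(\zeta_n,\zeta_j))^2$, we have $\ex\{|T_n|>2\ve n^2\}\le\log2-\lambda\sqrt\ve$. Let $\lambda\to\infty$ to obtain (S).

(b) Sufficiency follows from (a). Conversely, suppose that $w(r_j)\ge2c^2\log^2r_j$ with $c>0$ and $r_j\to0$. Take $n=\lfloor c\log(1/r_j)\rfloor$. The event $\{0<|\zeta_1-\zeta_n|<r_j\}$ has probability at least $e^{-O(n)}$, and on it $T_n\ge2n^2$. So (S) fails.
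\end{proof}

\begin{example}
In part (b) take $w(r)=(\log^+(1/r))^p$ with $1<p<2$, and let $u_0=\tH(\theta)$. The microcanonical LDP holds, although $Z_n(\beta)=\infty$ for every $\beta<0$. The uniform measure on a ball of radius $r$ has relative entropy of order $\log(1/r)$ and energy of order $\log^p(1/r)$. Mixing it with $\theta$ shows that $[u_0,\infty)\subset\dom s$. Since $p>1$ and $s(u_0)=0$, concavity forces $s^{**}=0$ on this interval. On the other hand $s(u)<0$ for $u\ne u_0$. By Theorem \ref{thm:equiv}(c), the ensembles are nonequivalent at every $u>u_0$.
\end{example}

\section{Point Vortices: LDP on the Exact Energy Surface}

\subsection{The Model and the Theorem}

Let $\Lambda\subset\R^2$ be bounded, open, and connected, with smooth boundary, and let $\theta$ be normalized Lebesgue measure on $\Lambda$. Write the Dirichlet Green's function of $-\Delta$ as
\[
G(x,y)=-\tfrac1{2\pi}\log|x-y|+\tilde g(x,y),\qquad\text{and put}\quad h(x)=\tfrac12\tilde g(x,x).
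\]
By the maximum principle, $G>0$ and
\begin{equation}\label{eq:green}
\log\operatorname{dist}(x,\partial\Lambda)\le2\pi\tilde g(x,y)\le\log\operatorname{diam}\Lambda.
\end{equation}
The circulations $q_1,\dots,q_n$ are deterministic, may depend on $n$, and lie in a finite set $Q\subset\R\setminus\{0\}$. We assume that the fraction equal to $q$ tends to $p_q>0$ for each $q\in Q$. Let $\Omega_n$ be the set of $n$-tuples of distinct points of $\Lambda$, let $P_n=\theta^{\otimes n}$ and $a_n=n$, and define
\[
H_n=\frac1{n^2}\Big[\sum_{i<j}q_iq_jG(x_i,x_j)+\sum_iq_i^2h(x_i)\Big],\qquad Y_n=\frac1n\sum_i\delta_{(q_i,x_i)}.
\]
Here $\X$ is the compact space of probability measures on $Q\times\bar\Lambda$. By Sanov's theorem for each species, $Y_n$ satisfies the LDP with $I(\mu)=R(\mu|p\times\theta)$ if $\mu$ has first marginal $p$, and $I(\mu)=\infty$ otherwise. When $I(\mu)<\infty$, the vorticity $\omega$ is the Lebesgue density of $\sum_qq\,\mu(\{q\}\times\cdot)$.

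We check (A). If the pairs $(q_i,x_i)$ are independent with law $p\times\theta$, then Corollary \ref{cor:pair}(a) applies to the kernel $qq'G/2$. By \eqref{eq:green}, $|h|$ has an exponential moment, so $\ex\{n^{-2}\sum|h(x_i)|>\ve\}=-\infty$. Prescribing the circulations amounts to conditioning on an event of probability at least $(\min_qp_q)^n$, which changes $M$ only by a constant. Thus (A) holds, with functions $F$ that do not depend on the choice of the $q_i$. By Theorem \ref{thm:crit}(b),
\[
\tH(\mu)=\frac12\iint G(x,y)\,\omega(x)\,\omega(y)\,dx\,dy,
\]
and the integral converges absolutely.

We have $\tH\ge0$, with equality only if $\omega=0$, which requires $\sum_qqp_q=0$. Among measures with bounded density, $\tH$ takes arbitrarily small values (use a thin boundary layer) and arbitrarily large values (put one species in a small disk). It is continuous along segments, so $(0,\infty)\subset\dom s$.

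The measure $\delta(H_n-u)\,dP_n$ is defined by
\[
\nu_n^u(A)=\frac1{|\Lambda|^n}\int_{A\cap\Sigma_n^u}\frac{dS}{|\nabla H_n|},\qquad\Sigma_n^u=\{H_n=u,\ \nabla H_n\ne0\},
\]
where $dS$ is surface measure. Since $H_n$ is real analytic and nonconstant, its critical set is Lebesgue null. The coarea formula gives
\begin{equation}\label{eq:coarea}
P_n(A\cap\{H_n\in B\})=\int_B\nu_n^v(A)\,dv.
\end{equation}

\begin{thm}\label{thm:vortex}
Let $u>0$ and $u_n\to u$.

{\em (a)} $n^{-1}\log\nu_n^{u_n}(\Omega_n)\to s(u)$.

{\em (b)} Under the probability measures $\nu_n^{u_n}/\nu_n^{u_n}(\Omega_n)$, $Y_n$ satisfies the LDP with rate function $I^u$. The same holds under $P_n^{u,r_n}$ for any positive $r_n\to0$. In particular, $Y_n$ concentrates exponentially fast on every neighborhood of $\E^u$.

{\em (c)} All the conclusions of Theorem \ref{thm:equiv} hold. If $Q=\{1\}$, then $D=(-8\pi,\infty)$. In that case $\E^u\subset\E_\beta$ for some $\beta\in D$ if $s$ has a supporting line at $u$ with slope greater than $-8\pi$. Otherwise $\E^u\cap\E_\beta=\emptyset$ for all $\beta\in D$.
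\end{thm}

In the domains of \cite[Prop.\ 6.2]{CLMP2} the entropy is not concave. The theorem shows that there the unregularized ensembles are indeed nonequivalent.

\subsection{A Uniform Bound on the Density of the Energy}

The upper bound must control $\nu_n^u$ near critical points of $H_n$. We show that moving a bounded number of vortices is enough to smooth the law of the energy. Splitting the variables into two groups to remove one-body terms is a familiar device for $U$-statistics \cite{Got}. The operator estimate below is H\"ormander's \cite{Hor}, with the constants tracked.

\begin{lemma}\label{lem:smooth}
There are $k$ and $C$, depending only on $\Lambda$ and $Q$, with the following property. If $X_1,\dots,X_k$ are independent with law $\theta$, $q_i\in Q$, and $b_i:\Lambda\to\R$ are Borel, then
\[
\Psi=\sum_{i<j}q_iq_jG(X_i,X_j)+\sum_ib_i(X_i)
\]
has a density bounded by $C$.
\end{lemma}

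\begin{proof}
The domain can be mapped conformally onto one bounded by analytic curves, and the map extends to a diffeomorphism of the closures. Since $G$ is conformally invariant, we may assume that $\partial\Lambda$ is analytic and that the $X_i$ have a bounded density.

\emph{Step 1: a sublevel estimate.} For $z=(x_1,x_2,x_3,y_1,y_2,y_3)\in\Lambda^6$ put
\[
\mathcal D(z)=\det\big(\partial_{x^1}\partial_{y^1}G(x_i,y_j)\big)_{i,j\le3},
\]
where the derivatives are in the first coordinates. This function is real analytic on the connected set where all $x_i\ne y_j$. It is not identically zero. Indeed, if the $x_i$ are distinct and $y_i=x_i+(\delta,0)$, then the diagonal entries are asymptotic to $-1/(2\pi\delta^2)$ as $\delta\to0$, while the others stay bounded.

Near any point of $\bar\Lambda^2$, subtract from $G$ its singular part. This is $0$ off the diagonal and $-\frac1{2\pi}\log|x-y|$ at interior diagonal points. At boundary diagonal points it is
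\[
\frac1{2\pi}\log\frac{|\chi(x)-\overline{\chi(y)}|}{|\chi(x)-\chi(y)|},
\]
where $\chi$ is a local conformal map taking $\Lambda$ to the upper half-plane. By Schwarz reflection in each variable that is near the boundary, the remainder extends to a separately harmonic function on a full neighborhood. Such a function is real analytic \cite{Lel}.

So near every point of $\bar\Lambda^6$, $\mathcal D$ is a quotient of real analytic functions whose numerator is not identically zero. For a nonzero analytic function, the set where its modulus is less than $\eta$ locally has measure $O(\eta^c)$ for some $c>0$, by Weierstrass preparation.

Call $z$ \emph{$\eta$-regular} if $|\mathcal D(z)|\ge\eta$, all $|x_i-y_j|\ge\eta$, and all six points are at distance at least $\eta$ from $\partial\Lambda$. By compactness there is $c_0>0$ such that six independent points fail to be $\eta$-regular with probability at most $C\eta^{c_0}$.

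\emph{Step 2: an oscillatory integral.} Let $\eta$ be small, and partition the plane into squares of side $\eta^{12}$. A \emph{cell} is a product of six squares. It is \emph{good} if it contains an $\eta$-regular point. Fix a good cell and freeze the six second coordinates. The first coordinates $a$ of the $x_i$ and $b$ of the $y_j$ range over cubes $I_1,I_2\subset\R^3$. Let
\[
\phi(a,b)=\sum_{i,j\le3}q_iq'_jG(x_i,y_j),\qquad q_i,q_j'\in Q.
\]
On the doubled cell, interior estimates for harmonic functions give $|\partial^\alpha\phi|\le C_\alpha\eta^{-|\alpha|-1}$. At the regular point, the mixed Hessian of $\phi$ has entries $O(\eta^{-3})$ and determinant of modulus at least $c\eta$. Its smallest singular value is therefore at least $c\eta^7$. Over the doubled cell it varies by $O(\eta^8)$. Hence
\[
|\nabla_b(\phi(a,b)-\phi(a',b))|\ge c\eta^7|a-a'|,
\]
while the $b$-derivatives of order $l$ of this difference are $O(\eta^{-l-2}|a-a'|)$.

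Let $T$ be the operator on $L^2(\R^3)$ with kernel $1_{I_1}(a)e^{it\phi(a,b)}\rho(b)$, where $\rho$ is a standard smooth cutoff equal to $1$ on $I_2$ and supported in its double. Four integrations by parts bound the kernel of $TT^*$ by $C\eta^{-2B}(1+|t||a-a'|)^{-4}$, with $B$ an absolute constant. Schur's test gives
\begin{equation}\label{eq:T}
\|T\|\le C\eta^{-B}|t|^{-3/2}.
\end{equation}

\emph{Step 3: the characteristic function.} Take $k=6\ell$, and split the points into $\ell$ blocks of six. The probability that no block lies in a good cell is at most $(C\eta^{c_0})^\ell$. Decompose the complementary event according to the first block that lies in a good cell, and according to that cell. There are at most $C\ell\eta^{-144}$ choices.

For each choice, freeze the other blocks and the second coordinates of the chosen block. Then $\Psi$ equals $\phi(a,b)$ plus a function of $a$ plus a function of $b$. The density is a product of bounded functions of $a$ and of $b$. So the integral of $e^{it\Psi}$ over $I_1\times I_2$ has modulus at most $C\|T\|$. With $B'=B+144$, \eqref{eq:T} yields
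\[
|Ee^{it\Psi}|\le C\ell\eta^{-B'}|t|^{-3/2}+(C\eta^{c_0})^\ell.
\]
Fix $\ell\ge5B'/c_0$, and for large $|t|$ take $\eta=|t|^{-1/(4B')}$. The right side is then $O(|t|^{-5/4})$, uniformly in the $b_i$ and $q_i$. Fourier inversion completes the proof.
\end{proof}

\begin{cor}\label{cor:surface}
Let $A\subset\Omega_n$ be open, and suppose that membership in $A$ does not depend on the positions of some set of $k$ vortices. Then $\nu_n^v(A)\le Cn^2P_n(A)$ for every $v\in\R$. In particular, $\nu_n^v$ is finite for $n\geq k$.
\end{cor}

\begin{proof}
Given the other vortices, $H_n$ has a density bounded by $Cn^2$, by Lemma \ref{lem:smooth}. By \eqref{eq:coarea}, the inequality holds for almost every $v$. Now $\nu_n^v(A)$ is the supremum of $\int f\,d\nu_n^v$ over continuous $0\le f\le1$ with compact support in $A\cap\{\nabla H_n\ne0\}$. Each such integral is continuous in $v$. So $\nu_n^v(A)$ is lower semicontinuous in $v$, and the inequality holds everywhere.
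\end{proof}

\subsection{A Flow Transverse to the Energy Surface}

For the lower bound we move all the vortices along a vector field $v\in C_c^\infty(\Lambda;\R^2)$. Put
\[
G_v(x,y)=v(x)\cdot\nabla_xG+v(y)\cdot\nabla_yG,\qquad V_v(\omega)=\frac12\iint G_v(x,y)\,\omega(x)\,\omega(y)\,dx\,dy.
\]
The kernel $G_v$ is continuous off the diagonal, and it is bounded, as in the weak vorticity formulation of the Euler equations \cite{Scho}. Indeed, its singular part is $-(v(x)-v(y))\cdot(x-y)/(2\pi|x-y|^2)$. The rest is bounded by \eqref{eq:green} and interior gradient estimates.

\begin{lemma}\label{lem:trans}
If $I(\mu)<\infty$ and $\omega\ne0$, then $V_v(\omega)>0$ for some $v$.
\end{lemma}

\begin{proof}
Let $\psi=\int G(\cdot,y)\omega(y)\,dy$. For bounded $\omega$, integration by parts gives
\[
V_v(\omega)=\int\omega\,v\cdot\nabla\psi=\int\big(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\,\mathrm{Id}\big):\nabla v.
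\]
In general, truncate $\omega$. Since $\iint G|\omega||\omega|<\infty$, the corresponding stream functions converge in $H_0^1$. So the two outer expressions are still equal.

If the lemma fails, then by linearity they vanish for all $v$. This is the distributional Cauchy--Riemann equation for $f^2$, where $f=\partial_1\psi-i\partial_2\psi$. Thus $f^2$ is holomorphic. Also $\bar\partial f=-\omega/2$, so $f^2$ is not identically zero.

On a disk where $f^2$ has no zeros, write $f=\chi g$, with $g$ holomorphic and nonvanishing and $\chi=\pm1$. Then $\bar\partial\chi=-\omega/(2g)$ is locally integrable. Since $\chi$ is real, it belongs to $W^{1,1}_{\rm loc}$. Since it takes only the values $\pm1$, it is constant. So $\omega=0$ on the disk. These disks cover all of $\Lambda$ except a discrete set, which contradicts $\omega\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vortex}}

We prove that for closed $\mathcal C\subset\X$ and open $\mathcal O\subset\X$,
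\begin{align}
\limsup_n n^{-1}\log\nu_n^{u_n}\{Y_n\in\mathcal C\}&\le-\inf_{\mu\in\mathcal C}K(\mu,u),\label{eq:upper}\\
\liminf_n n^{-1}\log\nu_n^{u_n}\{Y_n\in\mathcal O\}&\ge-\inf_{\mu\in\mathcal O}K(\mu,u).\label{eq:lower}
\end{align}
These give (a) and the first assertion of (b). Since they hold along every sequence $u_n\to u$, they hold uniformly over energies in $[u-r_n,u+r_n]$. The assertion about $P_n^{u,r_n}$ then follows from \eqref{eq:coarea}.

\medskip
\emph{Upper bound.} Let $F$ correspond to $\ve$ and $M$ in (A). Fix three disjoint sets $J_1,J_2,J_3$ of $k$ indices each. For nonempty $E\subset\{1,2,3\}$, remove the vortices in $\bigcup_{a\in E}J_a$. Let $H_n^E$ be the sum of the remaining terms of $H_n$, and let $Y_n^E$ be the empirical measure of the remaining vortices. Each term of $H_n$ avoids at least one $J_a$, so
\begin{equation}\label{eq:ie}
H_n=\sum_{E\ne\emptyset}(-1)^{|E|+1}H_n^E.
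\end{equation}
The seven coefficients sum to $1$. The events $B_n^E=\{|H_n^E-F(Y_n^E)|>2\ve\}$ are open and do not depend on the removed vortices. By (A) for the smaller system, $\ex(B_n^E)\le-M$. By Corollary \ref{cor:surface}, their $\nu_n^{u_n}$-measures are at most $e^{-Mn+o(n)}$.

Since $F$ is uniformly continuous, \eqref{eq:ie} shows that for large $n$ we have $|F(Y_n)-u|\le15\ve$ on $\Sigma_n^{u_n}\setminus\bigcup_EB_n^E$. Let $\mathcal C'=\mathcal C\cap\{|F-u|\le15\ve\}$. For $\delta>0$ and large $n$, the event $\{Y_n\in\mathcal C'\}$ is contained in $\{d(Y_n^{\{1\}},\mathcal C')<\delta\}$, to which Corollary \ref{cor:surface} applies. Use the LDP for $Y_n^{\{1\}}$ and let $\delta\to0$. The left side of \eqref{eq:upper} is then at most
\[
-\min\Big(M,\inf_{\mathcal C'}I\Big)\le-\min\Big(M,\ \inf\{I(\mu):\mu\in\mathcal C,\ |\tH(\mu)-u|\le16\ve\}\Big),
\]
where we used $|F-\tH|\le\ve$ on $\{I<M\}$. Let $\ve\to0$ and then $M\to\infty$. Since $\tH$ is continuous on the compact level sets of $I$, we obtain \eqref{eq:upper}.

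\medskip
\emph{Lower bound.} Let $\mu\in\mathcal O$ satisfy $I(\mu)<\infty$ and $\tH(\mu)=u$. Since $u>0$, we have $\omega\ne0$. Take $v$ from Lemma \ref{lem:trans}, and let $\Phi_t$ be its flow, acting on all $n$ vortices. The derivative of $H_n$ along this flow is
\[
V_n=\frac1{n^2}\Big[\sum_{i<j}q_iq_jG_v(x_i,x_j)+\sum_iq_i^2\,v(x_i)\cdot\nabla h(x_i)\Big],
\]
which is uniformly bounded. The kernel $G_v$ is bounded and $\mu\otimes\mu$-almost everywhere continuous. Hence $V_n\to V_v(\omega)$ along any configurations for which $Y_n\to\mu$. So there are $c,\alpha>0$ such that the ball $B(\mu,2\alpha)$ lies in $\mathcal O$, and $V_n\ge c$ whenever $Y_n\in B(\mu,2\alpha)$ and $n$ is large.

Let $r>0$ satisfy $2r\|v\|_\infty<c\alpha$, and put $A_n=\{Y_n\in B(\mu,\alpha),\ |H_n-u|<r\}$. In time $t$ the flow moves $Y_n$ by at most $|t|\,\|v\|_\infty$. For large $n$, every point of $A_n$ therefore has the form $\Phi_ty$, with $|t|\le2r/c$, $y\in\Sigma_n^{u_n}$, and $Y_n(y)\in\mathcal O$. The map $(t,y)\mapsto\Phi_ty$ has Jacobian at most $e^{Cn|t|}|V_n(y)|/|\nabla H_n(y)|$. By the area formula,
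\[
P_n(A_n)\le Cr\,e^{Cnr}\,\nu_n^{u_n}\{Y_n\in\mathcal O\},
\]
with $C$ independent of $n$ and $r$. By Proposition \ref{prop:A}(ii), $\liminf n^{-1}\log P_n(A_n)\ge-I(\mu)$. Letting $r\to0$ gives \eqref{eq:lower}.

\medskip
\emph{Part {\em (c)}.} We have already verified (A). The value of $D$ for $Q=\{1\}$ is classical \cite{CLMP1,Kie93}, and we recall the argument. For $\beta\ge0$, use $G>0$ and \eqref{eq:green}. For $-8\pi<\beta<0$, H\"older's inequality gives
\[
Z_n(n\beta)\le C\Big(\sup_x\int e^{|\beta|G(x,y)/2}\,\theta(dy)\Big)^{n-1},
\]
and the supremum is finite. For $\beta\le-8\pi$ and all vortices in a small disk, the integrand is at least a positive multiple of $\prod_{i<j}|x_i-x_j|^{-4/n}$. This is homogeneous of degree $-2(n-1)$ in the $2(n-1)$ relative coordinates, so $Z_n(n\beta)=\infty$ for $n\ge2$. Thus $D=(-8\pi,\infty)$, and the last assertions follow from Theorem \ref{thm:equiv}(b). \qed

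\end{document}
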